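\documentclass[envcountsame,runningheads,a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,cmll,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\ax}{\mathtt{ax}}
\newcommand{\cut}{\mathtt{cut}}
\newcommand{\der}{\mathtt{d}}
\newcommand{\mul}{\mathtt{m}}
\newcommand{\ex}{\mathtt{e}}
\newcommand{\gc}{\mathtt{gc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\mix}{\parallel}
\newcommand{\net}[1]{\underline{#1}}
\newcommand{\hole}{\langle\cdot\rangle}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\nf}{\mathtt{nf}}
\newcommand{\tr}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\es}[2]{[#1{\shortleftarrow}#2]}
\newcommand{\is}[2]{\{#1{\shortleftarrow}#2\}}
\newcommand{\ih}{\textit{i.h.}}

\begin{document}

\title{Proof Nets and a Substitution Calculus\\ for Classical Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
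\titlerunning{Proof Nets and a Classical Substitution Calculus}
\institute{}
\maketitle

\begin{abstract}
The linear substitution calculus, taken modulo a structural equivalence, is isomorphic to the proof nets that encode $\lambda$-terms: the two systems have the same objects, redexes, and steps. We prove such an isomorphism for the whole of classical multiplicative exponential linear logic with units, typed or untyped, and for its second-order extension.

With the mix rules, terms modulo permutations are exactly the usual acyclic nets. Without mix they are nets with jumps modulo rewiring, and no equations of bounded size can make the jumps disappear. We also prove finite developments and the cube property for untyped nets, and we recover the linear substitution calculus, step for step, as a fragment.
\end{abstract}

\section{Introduction}

Proof nets \cite{Gir87} free cut elimination from most commutative steps, at the price of trading an inductive syntax for graphs and a correctness criterion. For the nets that encode $\lambda$-terms this price can be avoided. Accattoli \cite{Acc18} proved that they are isomorphic to the \emph{linear substitution calculus} (LSC), whose rules act at a distance on explicit substitutions. His result has three parts. Correct nets are the translations of terms. Two terms have the same net exactly when they are structurally equivalent. A term and its net have redexes in bijection, with matching reducts.

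\paragraph{The restriction.} That theorem covers only the image of the call-by-name translation. There every net has one output, its links outside boxes hang from a single spine, and correctness means absence of directed cycles. General nets of multiplicative exponential linear logic (MELL) have none of these features. A tensor may join two arbitrary subnets, neither side of a cut is privileged, and weakenings and units disconnect the switching graphs.

\paragraph{The classical substitution calculus.} We use proof terms for the one-sided sequent calculus, with implicit contraction and weakening. Each rule finds the two principal links of a cut through two contexts, and exponential cuts replace one variable occurrence at a time. Structural equivalence says that independent constructors commute and that mix is a commutative monoid. We call the system the \emph{classical substitution calculus} (CSC).

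\paragraph{Contributions.} We lift all three parts of Accattoli's theorem to classical MELL, with no assumption on polarities or types.
\begin{enumerate}
\item \emph{Isomorphism}: CSC terms modulo structural equivalence are in bijection with correct nets (Theorems~\ref{thm:seq} and~\ref{thm:quot}), and the bijection matches redexes and steps one to one (Theorem~\ref{thm:dyn}). The same holds at second order (Theorem~\ref{thm:so}).
\item \emph{Residuals}: modulo cuts with axioms, untyped nets have finite developments and the cube property (Theorem~\ref{thm:fd}). The LSC embeds into this system step for step (Proposition~\ref{prop:lsc}).
\item \emph{No need for mix}: the isomorphism also holds without the mix rules, for nets with jumps modulo rewiring (Theorem~\ref{thm:jumps}). Jumps cannot be avoided by adding equations of bounded size (Theorem~\ref{thm:nobound}).
\end{enumerate}

\paragraph{The limits of this paper.} Additives are not covered. We observe in Section~\ref{sec:beyond} that the theorem is false for them if nets are to absorb all rule permutations. Residuals are studied only for nets without jumps and quantifiers.

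\paragraph{Proofs.} The proofs are collected in the Appendix. They rely on two external results, Newman's lemma and a theorem of Yeo on coloured graphs.

\subsection{Historical Perspective}

Di Cosmo and Kesner \cite{DK97} related explicit substitutions to nets by a simulation. Rules at a distance \cite{AK10} and Milner's form of duplication \cite{Mil07} led to the LSC, whose residual theory is developed in \cite{ABKL14}. The exponential rule that we use on nets is the one of \cite{Acc18}, as is the format of our main statements.

Two calculi are closest to ours. Accattoli's exponential substitution calculus \cite{Acc23} has micro-step rules at a distance for \emph{intuitionistic} MELL, and our rules are one-sided relatives of his. Barenbaum, Bonelli, and Lerena \cite{BBL26} give a natural deduction calculus for classical MELL, based on meta-level substitutions, whose structural equivalence is a strong bisimulation. To our knowledge, neither calculus has been shown isomorphic to nets. Our syntax also descends from process calculi for linear logic \cite{Abr93,BS94,Wad12} and from dyadic sequents \cite{And92}.

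\subsection{Related Work on Proof Nets}

Close correspondences between terms and nets are known for several fragments: call-by-value \cite{Acc15}, intuitionistic nets \cite{Kes22}, and polarised nets \cite{HL10,BKV}. Di Donna, Guerrieri, and Tortora de Falco \cite{DGT26} characterise the nets of the bang calculus and prove a simulation.

The static side of our work builds on known ideas. Sequentialisation with mix is due to Danos \cite{Dan90} and to Fleury and Retor\'e \cite{FR94}, and its derivation from Yeo's theorem follows \cite{Ngu20,DLTV25}. We give a proof because we need it for a general class of links. In the multiplicative case it is known that nets quotient proofs by permutations \cite{BW95}, and that with units one needs jumps modulo rewiring \cite{BCST96,Hug05}. Rewiring equivalence is PSPACE-complete \cite{HH16}, although canonical jumps exist in the intuitionistic multiplicative fragment \cite{AHH26}. What we add is a term calculus whose \emph{steps} respect these quotients exactly, exponentials included.

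Confluence of untyped nets under the traditional rules is proved in \cite{PT10,GMTV24}, in the first case through a form of finite developments. Our theorem on developments is about Milner's rule, and it also shows that residuals do not depend on the order of the steps.

\section{The Classical Substitution Calculus}

\paragraph{Links.} There are two kinds of names: \emph{wires} $x,y,z,\dots$, which are linear, and \emph{variables} $u,v$, which can be shared. Terms and nets are built from the same \emph{links}, which come in three classes.
\[
\begin{array}{l@{\qquad}l@{\qquad}c@{\qquad}c@{\qquad}l}
\text{Class}&\text{Link}&\text{Conclusions}&\text{Premises}&\text{Typing}\\\hline
\text{Leaves}&\ax_{x,y}&x,y&&x:A,\ y:A^\perp\\
&\one_x&x&&x:\one\\
&\oc_{x;y}&x&&x:\oc A,\ y:A\\\hline
\text{Prefixes }\pi&\bot_x&x&&x:\bot\\
&\parr_{x;y,z}&x&y,z&x:A\parr B,\ y:A,\ z:B\\
&\der_{u;y}&&y&u:A,\ y:A\\
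&\wn_{x;u}&x&&x:\wn A,\ u:A\\\hline
\text{Forks }\varphi&\otimes_{x;y,z}&x&y,z&x:A\otimes B,\ y:A,\ z:B\\
&\cut_{y,z}&&y,z&y:A,\ z:A^\perp
\end{array}
\]
A link \emph{produces} its conclusions and \emph{binds} its premises. Moreover $\wn_{x;u}$ binds $u$, and $\der_{u;y}$ \emph{uses} $u$. The link $\oc_{x;y}$ is a \emph{box}. It comes with an \emph{interior} whose only conclusion is the local name $y$, and it uses the free variables of that interior.

\paragraph{Terms.} The grammar is
\[
t,s,r\ ::=\ \ax_{x,y}\mid\one_x\mid\oc_{x;y}(t)\mid\pi.t\mid\varphi(t,s)\mid t\mix s\mid\nil .
\]
Terms must be linear in their wires. In $\pi.t$ the premises of $\pi$ are distinct conclusions of $t$. In $\varphi(t,s)$ the first premise of $\varphi$ is a conclusion of $t$ and the second is a conclusion of $s$. The conclusions of a leaf are those in the table. The conclusions of any other term are those of its root link, if any, and those of its immediate subterms that the root does not bind. They must be pairwise distinct.

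We identify $\ax_{x,y}$ with $\ax_{y,x}$, and $\cut_{y,z}(t,s)$ with $\cut_{z,y}(s,t)$. Terms are taken up to renaming of bound names, and representatives are always \emph{well-named}: bound names differ from each other and from free names. A link is at the \emph{surface} if it is inside no box. A term is \emph{mix-free} if it contains neither $\mix$ nor $\nil$.

\paragraph{Types.} Types are optional until Section~\ref{sec:beyond}. A typing assigns a formula to each name as in the last column of the table. Typed terms are the derivations of the dyadic sequent calculus for MELL, with $\mix$ and $\nil$ as the two mix rules. Variables stand for the formulas of the unrestricted zone.

\paragraph{Contexts.} \emph{Frames} are given by
\[
F,G\ ::=\ \pi.\hole\mid\varphi(\hole,s)\mid\varphi(s,\hole)\mid\hole\mix s\mid s\mix\hole .
\]
The \emph{link of} a frame is its $\pi$ or $\varphi$, if any, and $s$ is its \emph{side term}. A \emph{linear context} $L$ is a possibly empty composition of frames. A \emph{context} $C$ may also have its hole inside boxes.

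\paragraph{Rewriting rules for terms.} Let $b$ stand for a box $\oc_{x;y}(t)$. The following rules are closed under all contexts.
\begin{align*}
\cut_{x,x'}\big(L\pl{\ax_{x,y}},\,s\big)&\to_\ax L\pl{s\is{x'}{y}}\\[2pt]
\cut_{x,x'}\big(L\pl{\otimes_{x;y,z}(t,s)},\,L'\pl{\parr_{x';y',z'}.r}\big)&\to_\mul L\pl{L'\pl{\cut_{y,y'}(t,\cut_{z,z'}(s,r))}}\\[2pt]
\cut_{x,x'}\big(L\pl{\one_x},\,L'\pl{\bot_{x'}.r}\big)&\to_\one L\pl{L'\pl{r}}\\[2pt]
\cut_{x,x'}\big(L\pl{b},\,L'\pl{\wn_{x';u}.r}\big)&\to_\gc L\pl{L'\pl{r}}\qquad\text{if $u$ is not used in $r$}\\[2pt]
\cut_{x,x'}\big(L\pl{b},\,L'\pl{\wn_{x';u}.C\pl{\der_{u;z}.r}}\big)&\to_\ex L\big\langle\cut_{x,x'}\big(b,\,L'\pl{\wn_{x';u}.C\pl{\cut_{y',z}(t',r)}}\big)\big\rangle
\end{align*}
In the last rule $t'$ is a copy of $t$ with fresh bound names and a fresh conclusion $y'$. The context $L$ moves out of the cut because it may bind variables of $t'$. A redex is identified by the links displayed in its left-hand side. That reducts are well formed is part of Theorem~\ref{thm:dyn}.

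\begin{definition}[Structural equivalence]
The relation $\equiv$ is the least equivalence on terms that is closed under contexts and contains $t\mix\nil\equiv t$, $\ t\mix s\equiv s\mix t$, and the \emph{swaps}
\[
F\pl{G\pl t}\equiv G\pl{F\pl t}\qquad\text{if the link of $F$, if any, binds no name occurring in $G$.}
\]
\end{definition}
One swap is $(t\mix s)\mix r\equiv(t\mix r)\mix s$, so $\mix$ is associative. Another is the \emph{extrusion} law $F\pl{t\mix s}\equiv F\pl t\mix s$, valid when the link of $F$ binds no name of $s$.

\section{Proof Nets}

\begin{definition}[Nets]
A \emph{net} is a finite set of links, called its surface links, in which the interior of each box is again a net. Every wire of a surface link is produced exactly once, and every name is bound at most once. The \emph{conclusions} of the net are its unbound wires, and its \emph{free variables} are the used variables that it does not bind. Nets are well-named and are taken up to renaming of bound names.
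\end{definition}
These are the usual MELL nets with generalised $\wn$-links \cite{Reg92}: the link $\wn_{x;u}$ collects all derelictions on $u$, across any number of boxes. It is a weakening if there are none. So contraction is associative and commutative, has weakening as unit, and commutes with box borders.

\paragraph{Correctness.} The \emph{graph} of a net has the surface links as vertices. It has an edge $\ell\to\ell'$ for each name that $\ell$ produces or uses and $\ell'$ binds. Leaves have no incoming edges, and forks have exactly two. A \emph{switching graph} is obtained by keeping just one incoming edge of each prefix that has some, and then forgetting directions. The criterion is the acyclicity condition of Danos and Regnier \cite{DR89}.

\begin{definition}[Correctness]
A net is \emph{correct} if its switching graphs are acyclic and the interiors of its boxes are correct.
\end{definition}

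\paragraph{Translation.} The net $\net t$ is the set of surface links of $t$, with interiors translated recursively. Thus the translation forgets the tree structure and nothing else. It is convenient to describe the trees that it can forget.

\begin{definition}[Arrangement]
An \emph{arrangement} of a net $N$ is a tree of the term grammar whose surface links are those of $N$, each occurring once, and such that:
\begin{itemize}
\item \emph{Boxes}: each box contains an arrangement of its interior;
\item \emph{Scopes}: for each edge $\ell\to\ell'$, the link $\ell$ lies in an immediate subtree of $\ell'$, namely the $i$-th one if the edge is the $i$-th premise of a fork.
\end{itemize}
\end{definition}
For wires, the scope condition is the linearity condition on terms. For variables, it says that uses lie in the scope of their binder. Hence \emph{the terms $t$ with $\net t=N$ are exactly the arrangements of $N$}.

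\section{Sequentialisation and Quotient}\label{sec:static}

\begin{theorem}[Sequentialisation]\label{thm:seq}
A net is correct if and only if it is the translation of a term.
\end{theorem}

\paragraph{Quotient.} To compare two arrangements of a net, we bring the root of the first to the root of the second. The obstacle is that the two sides of a tensor may contain disconnected material, distributed differently in the two terms. The first lemma sorts this material out. A \emph{bipartition} of a set of links gives each of them colour $1$ or $2$ so that no edge between them joins different colours.

\begin{lemma}[Separation]\label{l:sep}
Given a bipartition of the surface links of $t$, we have $t\equiv t_1\mix t_2$, where the surface links of $t_i$ are those of colour $i$.
\end{lemma}

\begin{lemma}[Extraction]\label{l:ext}
Let $\ell$ be a surface link of $t$ with no outgoing edge.
\begin{enumerate}
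\item \emph{Prefix}: if $\ell$ is a prefix then $t\equiv\ell.t'$ for some $t'$.
\item \emph{Fork}: let $\ell$ be a fork, and fix a bipartition of the other surface links in which the producer of the $i$-th premise of $\ell$ has colour $i$. Then $t\equiv\ell(t_1,t_2)$, where the surface links of $t_i$ are those of colour $i$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Quotient]\label{thm:quot}
$\net t=\net s$ if and only if $t\equiv s$.
\end{theorem}

\begin{remark}\label{rem:generic}
The proofs of these four results use only the division of links into leaves, prefixes, and forks. They remain valid if we add links to these classes, or let links use, and prefixes bind, further variables.
\end{remark}

\section{Micro-Step Operational Semantics}

\paragraph{The rules.} A redex of a correct net is a link $\cut_{x,x'}$, at any depth, together with the links listed below.
\begin{itemize}
\item[$\ax$:] an axiom $\ax_{x,y}$. Delete it and the cut, and rename $x'$ to $y$.
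\item[$\mul$:] links $\otimes_{x;y,z}$ and $\parr_{x';y',z'}$. Replace the three links with $\cut_{y,y'}$ and $\cut_{z,z'}$.
\item[$\one$:] links $\one_x$ and $\bot_{x'}$. Delete the three links.
\item[$\gc$:] a box $\oc_{x;y}$ and a link $\wn_{x';u}$ with $u$ unused. Delete the three links, including the interior of the box.
\item[$\ex$:] a box $\oc_{x;y}$, a link $\wn_{x';u}$, and a link $\der_{u;z}$, possibly inside further boxes. Replace $\der_{u;z}$ with a fresh copy of the interior of the box, of conclusion $y'$, and with $\cut_{y',z}$.
\end{itemize}
The rules preserve typings. In a typed net every cut belongs to a redex, so typed normal forms are cut-free.

\begin{theorem}[Dynamic isomorphism]\label{thm:dyn}
Let $t$ be a term and $a\in\{\ax,\mul,\one,\gc,\ex\}$. Taking the links of a redex defines a bijection from the $a$-redexes of $t$ to those of $\net t$. If corresponding redexes give $t\to_a s$ and $\net t\to_a N$, then $s$ is a term and $\net s=N$.
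\end{theorem}

Together with Theorems~\ref{thm:seq} and~\ref{thm:quot}, this gives at once:

\begin{corollary}[Correctness and strong bisimulation]
Reducts of correct nets are correct. If $t\equiv s$ and $t\to_a t'$, then $s\to_a s'$ for some $s'\equiv t'$.
\end{corollary}
In the terminology of \cite{Acc18}, the CSC is a structural rewriting system, and its quotient is the system of correct nets.

\section{Residuals and the Linear Substitution Calculus}

Axiom redexes can overlap. The nets of \cite{Acc18} avoid this by making cuts with axioms implicit, and we now do the same.

\paragraph{Labels.} The \emph{site} of an $\ex$-redex is its $\der$-link, and the site of any other redex is its cut. A \emph{labelled net} is a correct net with labels on the sites of some non-axiom redexes. In a step, surviving links keep their labels, copies inherit them, and new cuts have none. When all labels are distinct, the \emph{residuals} of a redex after some steps are the redexes that carry its label.

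\begin{lemma}[Labelled reduction]\label{l:lab}
\begin{enumerate}
\item \emph{Persistence}: after any step, every labelled link is still the site of a redex of the same kind.
\item \emph{Convergence}: for any set $\Lambda$ of labels, contracting axiom redexes and redexes labelled in $\Lambda$ is terminating and confluent on labelled nets.
\end{enumerate}
\end{lemma}

Taking $\Lambda=\emptyset$, every labelled net $N$ has a unique $\ax$-normal form $\nf(N)$. For $\ax$-normal $N$, write $N\Rightarrow\nf(N')$ when $N\to N'$. On $\ax$-normal terms, define $\Rightarrow$ as one step followed by any $\ax$-normalisation. By Theorems~\ref{thm:quot} and~\ref{thm:dyn} the result is unique up to $\equiv$, and the dynamic isomorphism also holds for $\Rightarrow$.

\paragraph{Developments.} A \emph{development} of a set $U$ of redexes is a $\Rightarrow$-sequence that contracts only residuals of $U$. It is \emph{complete} if none is left. Untyped classical exponentials can diverge on their own \cite{Acc23}, but developments cannot. As always for nets, the equalities below hold up to renaming.

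\begin{theorem}[Finite developments]\label{thm:fd}
Let $U,V,W$ be sets of redexes of a correct $\ax$-normal net.
\begin{enumerate}
\item \emph{Finiteness}: all developments of $U$ are finite.
\item \emph{Uniqueness}: all complete developments of $U$ end in the same net, with the same set $W/U$ of residuals of $W$.
\item \emph{Cube}: $(W/U)/(V/U)=(W/V)/(U/V)$.
\end{enumerate}
Consequently $\Rightarrow$ and $\to$ are confluent on correct nets, and confluent up to $\equiv$ on terms.
\end{theorem}

\paragraph{Recovering the LSC.} LSC terms are $M,P::=u\mid\lambda u.M\mid MP\mid M\es uP$. Let $S$ range over lists of substitutions and $D$ over contexts. Up to the usual conventions against capture, the rules are
\[
\begin{array}{c}
S\pl{\lambda u.M}P\to_\mul S\pl{M\es uP},\qquad D\pl u\es uP\to_\ex D\pl P\es uP,\\[3pt]
M\es uP\to_\gc M\quad\text{if $u$ is not free in $M$.}
\end{array}
\]
Girard's translation gives mix-free CSC terms with one conclusion $x$:
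\begin{align*}
\tr ux&=\der_{u;y}.\ax_{y,x}\\
\tr{\lambda u.M}x&=\parr_{x;p,z}.\wn_{p;u}.\tr Mz\\
\tr{MP}x&=\cut_{w,z}\big(\otimes_{w;p,y}(\oc_{p;q}(\tr Pq),\ax_{y,x}),\,\tr Mz\big)\\
\tr{M\es uP}x&=\cut_{p,p'}\big(\oc_{p;q}(\tr Pq),\,\wn_{p';u}.\tr Mx\big).
\end{align*}
Let $N_M$ be the $\ax$-normal form of the net of $\tr Mx$. This is the net that \cite{Acc18} assigns to $M$, in a different notation: there, axioms and cuts are drawn as nodes, and a $\wn$-link is the node shared by its derelictions.

\begin{proposition}[The LSC as a fragment]\label{prop:lsc}
The redexes of $M$ and of $N_M$ are in a bijection that preserves their kind. A step $M\to M'$ corresponds to a step $N_M\Rightarrow N_{M'}$.
\end{proposition}

\section{Proof Nets Without Mix}

Reducts of mix-free terms are mix-free, so Theorem~\ref{thm:dyn} applies to MELL proper. A derivation of $t\equiv s$, however, may pass through terms with mix even when $t$ and $s$ have none. Let $\equiv_0$ be the equivalence generated by swaps alone, in any context, on mix-free terms. We identify the nets that correspond to it.

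\begin{definition}[Jumps and rewiring]
A \emph{net with jumps} assigns to each $\bot$-link and each $\wn$-link $\pi$ a leaf $j(\pi)$ belonging to the same set of surface links, at every depth. Its graph has the additional edges $j(\pi)\to\pi$, and switching graphs and arrangements refer to this larger graph. It is \emph{strongly correct} if all its switching graphs, and those of all interiors, are trees. A \emph{rewiring} changes one jump, leading from a strongly correct net to another one. The generated equivalence is $\approx$.
\end{definition}
A jump can be regarded as a private variable, bound by $\pi$ and used by $j(\pi)$, so Remark~\ref{rem:generic} applies.

\paragraph{The rules.} Redexes and steps are as before, and jumps are copied or erased with the interiors that contain them. A deleted prefix loses its jump. The rules $\ax$, $\one$, and $\gc$ delete a leaf, namely the producer of $x$. Each remaining jump from that leaf is moved to any leaf that has a directed path, possibly empty, to the producer of $x'$.

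\begin{theorem}[Isomorphism without mix]\label{thm:jumps}
\begin{enumerate}
\item \emph{Sequentialisation}: a net with jumps is strongly correct if and only if it has a mix-free arrangement. The nets with jumps arranged by a mix-free term $t$ form a non-empty subset of one $\approx$-class, written $[t]$.
\item \emph{Quotient}: $[t]=[s]$ if and only if $t\equiv_0s$.
\item \emph{Dynamics}: let the mix-free term $t$ arrange $J$. Their redexes are in bijection, and if corresponding redexes give $t\to_a t'$ and $J\to_a J'$, then $t'$ arranges $J'$, however the jumps are moved.
\end{enumerate}
Hence steps are well defined on $\approx$-classes, and $\equiv_0$ is a strong bisimulation.
\end{theorem}

\paragraph{Jumps are necessary.} It is known that permutations do not relate all mix-free proofs with the same jump-free net (see \cite{HH16}). One could hope to repair this with a few more equations. For mix-free arrangements $t,s$ of the same net, let $\delta(t,s)$ be the number of links whose parent in $t$ differs from their parent in $s$.

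Consider an equation schema whose two sides assemble the same $k$ pieces, each once. A piece is a link, a term metavariable, or a context metavariable, and side conditions are arbitrary. Only the root of a piece can change parent, so all instances, in any context, have $\delta\le k$. Swaps, the axioms of the LSC, and their variants at a distance all have this form. The next theorem shows that no finite set of such schemas axiomatises equality of nets within mix-free terms.

\begin{theorem}[No bounded axiomatisation]\label{thm:nobound}
For every $k$ there is a typed cut-free net with two mix-free arrangements $t$ and $s$ such that every sequence $t=t_0,\dots,t_m=s$ of its mix-free arrangements has $\delta(t_i,t_{i+1})>k$ for some $i$. The net can be chosen without exponentials, or without units.
\end{theorem}

\section{Quantifiers and Additives}\label{sec:beyond}

\paragraph{Quantifiers.} From now on terms and nets are typed. We add two prefixes with conclusion $x$ and premise $y$. The link $\forall_{x;y,X}$ has $x:\forall X.A$ and $y:A$, and binds $X$. The link $\exists_{x;y,B}$ has $x:\exists X.A$ and $y:A\is XB$.

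Following Girard \cite{Gir91}, type variables create edges. A link \emph{uses} $X$ if it does not bind $X$, and $X$ is free in the type of one of its names, in its witness $B$, or in its interior. Well-naming extends to type variables. In particular, a type variable bound in a net, a term, or an interior is not free in the types of its conclusions and free variables.

The eigenvariable condition is then a consequence of the scope condition. If $X$ were free in the type of a conclusion or free variable of a subterm $\forall_{x;y,X}.t$, the link that binds this name would use $X$ outside its scope. So terms are second-order derivations. The new rule is
\[
\cut_{x,x'}\big(L\pl{\exists_{x;y,B}.t},\,L'\pl{\forall_{x';y',X}.r}\big)\to_{\mathtt q}L\pl{L'\pl{\cut_{y,y'}(t,r\is XB)}}.
\]
On nets it replaces the three links with $\cut_{y,y'}$ and substitutes $B$ for $X$.

\begin{theorem}[Second order]\label{thm:so}
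Theorems~\ref{thm:seq}, \ref{thm:quot}, \ref{thm:dyn}, and~\ref{thm:jumps} hold for second-order MELL.
\end{theorem}

\paragraph{Additives.} One of the rule permutations for $\with$ is, omitting names,
\[
\otimes(\with(t_1,t_2),s)\ \sim\ \with(\otimes(t_1,s),\otimes(t_2,s)).
\]
Take $t_1,t_2$ cut-free and $s=\cut_{x,x'}(\one_x,\bot_{x'}.\one_y)$. Suppose that steps are closed under contexts, and that each rewrites only the subterm rooted at one cut. Then the left-hand side reaches a normal form in one step, whereas every reduct of the right-hand side still has a redex. So no equivalence containing this permutation is a strong bisimulation. The argument does not concern nets with additive boxes, which give up the permutation.

\section{Conclusions}

The isomorphism between the LSC and proof nets does not depend on the $\lambda$-calculus or on polarities. Classical MELL has an inductive syntax whose quotient is exactly the system of nets, with or without mix and with or without quantifiers. The finite developments and cube properties of the LSC extend to all untyped correct nets. Standardisation for these nets, and a treatment of additive boxes with their commutative step, are left open.

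\appendix
\section{Proof Appendix}

\subsection{Sequentialisation and Quotient}

A \emph{switching cycle} is a simple undirected cycle that does not contain two incoming edges of the same prefix. Loops and pairs of parallel edges count as cycles. The switching graphs are acyclic exactly when there is no switching cycle. We use the following result.

\medskip\noindent\textbf{Yeo's theorem} \cite{Yeo97}. \emph{Let $H$ be a finite non-empty simple graph with coloured edges, in which every cycle has two consecutive edges of the same colour. Then there is a vertex $z$ such that no component of $H-z$ is joined to $z$ by edges of two different colours.}

\paragraph{Proof of Theorem~\ref{thm:seq} (Sequentialisation).}
By induction on the nesting of boxes, it suffices to treat surface links.

$\Leftarrow$) Consider a cycle in the graph of $\net t$, and a link $\ell$ on it of minimal depth in the tree $t$. Every edge goes from a link to a proper ancestor. So the cycle stays in the subterm rooted at $\ell$, and both its edges at $\ell$ are incoming. If $\ell$ were a fork, the rest of the cycle would connect the two immediate subterms of $\ell$, between which there is no edge. So $\ell$ is a prefix, and the cycle is not switching.

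$\Rightarrow$) We allow leaves with arbitrary conclusions and used variables, and build an arrangement of $N$ by induction on the number of links. The empty net is arranged by $\nil$. Otherwise there are two cases.

\emph{The graph is a forest.} Take a link $\ell$ with no outgoing edge. If $\ell$ is a leaf then it is isolated, and we take $\ell\mix t$, where $t$ arranges $N\setminus\{\ell\}$ by the \ih{} If $\ell$ is a prefix we take $\ell.t$. If $\ell$ is a fork, the producers of its premises lie in different components of $N\setminus\{\ell\}$. We take $\ell(t_1,t_2)$, where $t_1$ arranges the component of the first producer and $t_2$ arranges the rest.

\emph{The graph has a cycle.} Delete all bridges, and let $H$ be a remaining component with at least one edge. Every edge of $H$ lies on a cycle of $H$, and there are no loops by correctness. Subdivide each edge of $H$ into two halves. When the target of the edge is a prefix $\pi$, give colour $\pi$ to the half that touches $\pi$. Give all other halves pairwise distinct new colours. As there is no switching cycle, Yeo's theorem yields a vertex $z$.

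Each edge at $z$ lies on a cycle, so another edge at $z$ leads to the same component, and these two have the same colour. Therefore $z$ is a prefix $\pi$ whose edges in $H$ are all incoming. It follows that all outgoing edges of $\pi$ are bridges of the graph of $N$.

Delete these outgoing edges, and let $U$ be the component of $\pi$. It contains $H$, hence at least two links, and it contains no target of a deleted edge. The deleted edges are the only ones between $U$ and $N\setminus U$. Let $h$ be a new leaf with the same conclusions and used variables as $\pi$. The nets $U\setminus\{\pi\}$ and $(N\setminus U)\cup\{h\}$ are smaller than $N$, and correct because their graphs are subgraphs of that of $N$. By the \ih{} they have arrangements $r$ and $L\pl h$. Then $L\pl{\pi.r}$ arranges $N$.\qed

\paragraph{Proof of Lemma~\ref{l:sep} (Separation).}
By induction on $t$. For $\nil$ and for leaves, use the unit law. For $r\mix s$, use the \ih{} and the monoid laws. In the other cases suppose, by symmetry, that the root has colour $1$, so that it binds no name in a term of colour $2$. The \ih{} and extrusion give
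\[
\pi.r\equiv\pi.(r_1\mix r_2)\equiv(\pi.r_1)\mix r_2
\]
and
\[
\varphi(r,s)\equiv\varphi(r_1\mix r_2,s_1\mix s_2)\equiv\varphi(r_1,s_1)\mix(r_2\mix s_2).\eqno\qed
\]

\paragraph{Proof of Lemma~\ref{l:ext} (Extraction).}
By induction on the linear context around the subterm rooted at $\ell$.

1. The base case is trivial. In the inductive case $t\equiv F\pl{\ell.r}$. Since $\ell$ has no outgoing edge, a swap gives $t\equiv\ell.F\pl r$.

2. In the base case $t=\ell(r,s)$. Separation and extrusion, used in both directions, give
\[
t\equiv\ell(r_1\mix r_2,s_1\mix s_2)\equiv\ell(r_1,s_2)\mix r_2\mix s_1\equiv\ell(r_1\mix s_1,s_2\mix r_2).
\]
In the inductive case $t\equiv F\pl{\ell(r_1,r_2)}$, with $r_i$ of colour $i$. Suppose first that all surface links of $F$ have the same colour, say $1$. No edge goes from $\ell$ or from $r_2$ to the link of $F$, so a swap gives $t\equiv\ell(F\pl{r_1},r_2)$.

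Otherwise $F$ has a side term $q$, and $q\equiv q_1\mix q_2$ by separation. Say that the link of $F$, if any, has colour $1$, and let $F'$ be $F$ with $q_1$ in place of $q$. By extrusion $t\equiv F'\pl{\ell(r_1,r_2)}\mix q_2$. The frames $F'$ and $\hole\mix q_2$ have one colour each, so we apply the previous argument twice.\qed

\paragraph{Proof of Theorem~\ref{thm:quot} (Quotient).}
$\Leftarrow$) The two sides of each axiom have the same links.

$\Rightarrow$) Rename so that $t$ and $s$ arrange literally the same net. We proceed by induction on $t$.
\begin{itemize}
\item \emph{$t=\nil$ or $t$ is a leaf.} Then $s$ is built by $\mix$ from copies of $\nil$ and at most one leaf. Use the monoid laws and, for a box, the \ih{} on the interior.
\item \emph{$t=t_1\mix t_2$.} Give colour $i$ to the surface links of $t_i$. By separation $s\equiv s_1\mix s_2$ with $\net{s_i}=\net{t_i}$, and the \ih{} applies.
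\item \emph{$t=\pi.t'$.} The root $\pi$ has no outgoing edge. By extraction $s\equiv\pi.s'$. Then $\net{s'}=\net{t'}$, and the \ih{} applies.
\item \emph{$t=\varphi(t_1,t_2)$.} Give colour $i$ to the surface links of $t_i$. By extraction $s\equiv\varphi(s_1,s_2)$ with $\net{s_i}=\net{t_i}$, and the \ih{} applies.\qed
\end{itemize}

\subsection{Operational Semantics}

\paragraph{Proof of Theorem~\ref{thm:dyn} (Dynamic isomorphism).}
The links of a redex of $t$ form a redex of $\net t$, and they determine the redex of $t$. Conversely, take a redex of $\net t$. Its cut is the root of a subterm $\cut_{x,x'}(t_1,t_2)$. By the scope condition, the producers of $x$ and $x'$ are surface links of $t_1$ and $t_2$ respectively, which yields $L$ and $L'$. In the exponential cases all uses of $u$ lie in the body of its $\wn$-link. This yields $C$ for $\ex$, and shows that the two side conditions for $\gc$ agree. So we have a bijection.

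By inspection of the rules, the tree $s$ has the same links as $N$, in the same boxes. The conclusions of the whole net and of each surviving interior are unchanged. It remains to check the scope condition. The rules have the following evident property.
\begin{quote}
$(\dagger)$ If $\ell$ lies in an immediate subterm of $\ell'$ and both survive the step, then $\ell$ still lies in that immediate subterm of $\ell'$, unless $\ell'$ is the cut of an $\ex$-redex and $\ell$ belongs to $L$.
\end{quote}
The exception is harmless, since the edges into that cut come from the box and the $\wn$-link. So $(\dagger)$ covers the edges inherited from $\net t$. The others are as follows.
\begin{itemize}
\item \emph{Edges into new cuts.} The premises are produced in the required subterms, as displayed in the rules $\mul$ and $\ex$.
\item \emph{The renamed wire in rule $\ax$.} The binder of $y$, if any, was an ancestor of the axiom, in $L$ or outside the redex. The new producer of $y$ lies in the hole of $L$.
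\item \emph{The copy in rule $\ex$.} Its internal edges are respected as in the original. The binder of one of its free variables was an ancestor of the box, in $L$ or outside the redex. The copy lies in the hole of $L$, so it is in the scope of that binder.
\end{itemize}
Thus $s$ arranges $N$.\qed

\subsection{Residuals}

\paragraph{Proof of Lemma~\ref{l:lab} (Labelled reduction).}
\emph{Persistence.} Links other than axioms have at most one conclusion, and a $\der$-link belongs to at most one redex. So two distinct redexes share a link only if both are axiom redexes, or both are $\ex$-redexes on the same cut. In the second case each step preserves the shared links.

A copied or erased interior contains either all the links of a given redex, or none, or only its $\der$-link. In the last case a copy of the $\der$-link uses the same variable, and so forms an $\ex$-redex with the same cut. Finally, no step creates a use of an unused variable, so $\gc$-redexes persist.

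\emph{An order on links.} Fix an arrangement of the net, and write each cut between a box and a $\wn$-link with the side of the box first. List all links, at all depths, in post-order: a link comes after those of its subterms and of its interior. Then:
\begin{quote}
$(\ast)$ All links inside the box of an $\ex$-redex or a $\gc$-redex precede its site.
\end{quote}

\emph{Termination.} A \emph{weighting} assigns a positive integer $w(\ell)$ to each link, at all depths, so that $w(\ell)>1+|b|$ whenever $\ell$ is the labelled site of an $\ex$-redex with box $b$. Here $|b|$ is the total weight of the links inside $b$, at all depths. By $(\ast)$, a weighting can be defined along the list.

After a step, keep the weights of surviving links, give copies the weights of their originals, and give new cuts weight $1$. Each allowed step replaces some links with links of smaller total weight, lying in the same boxes. For $\ex$ this is the inequality above, and for the other rules it is obvious. So $|b|$ does not grow for any surviving box, and a copy of a box has the same value as its original. We therefore obtain a weighting of the reduct, of strictly smaller total.

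\emph{Confluence.} By Newman's lemma it suffices to join two distinct allowed steps $R$ and $R'$. Say that $R$ \emph{encloses} $R'$ if $R$ is an $\ex$-redex or a $\gc$-redex whose box has the site of $R'$ inside it. By $(\ast)$, no redex encloses itself and no two redexes enclose each other.
\begin{itemize}
\item \emph{Overlapping axiom redexes.} If they share the cut, either step leaves one axiom. If they share the axiom, either step leaves one unlabelled cut. In both cases the reducts are equal.
\item \emph{No overlap of axiom redexes and no enclosure.} The two steps delete disjoint sets of links, and neither changes an interior that the other copies or erases. Each has one residual after the other. The two orders perform the same deletions, insertions, and identifications of wires.
\item \emph{$R$ encloses $R'$.} The step $R'$ only changes the interior $K$ of the box of $R$, say into $K'$. If $R$ is a $\gc$-redex, then $R'$ followed by $R$ has the same result as $R$ alone.

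If $R$ is an $\ex$-redex, then $R'$ followed by $R$ leaves one instance of $K'$ in the box and one at the site of $R$. Doing $R$ first leaves instances of $K$ in these two places, each with a residual of $R'$. Contracting both residuals turns both instances into $K'$. This is clear if the cut of $R'$ is in $K$. Otherwise $R'$ is an $\ex$-redex whose box is outside $K$. That box is unchanged by all these steps, because $R'$ encloses neither $R$ nor itself. So the same labelled interior is inserted each time.\qed
\end{itemize}

\paragraph{Proof of Theorem~\ref{thm:fd} (Finite developments).}
Give distinct labels to all redexes, and let $\Lambda$ be the set of labels of $U$. A development of $U$ expands to a reduction as in Lemma~\ref{l:lab}.2, so it is finite. A complete one ends in the unique labelled normal form, which proves the second point. Developing $U$ and then $V/U$, or $V$ and then $U/V$, gives two complete developments of $U\cup V$. This proves the cube property.

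It also shows that complete development is a relation with the diamond property. It lies between $\Rightarrow$ and $\Rightarrow^*$, so $\Rightarrow$ is confluent. For $\to$ we use the following fact.
\begin{quote}
$(\ddagger)$ If $N\to N'$ by a non-axiom redex $R$, then $\nf(N)\Rightarrow\nf(N')$ by the unique residual of $R$.
\end{quote}
To see this, label $R$ alone. Axiom steps neither copy nor erase it, and it has no residual after itself. So both ways of reducing $N$ reach the normal form of Lemma~\ref{l:lab}.2.

Axiom steps do not change $\nf(N)$. Hence $N\to^*N'$ implies $\nf(N)\Rightarrow^*\nf(N')$, and confluence of $\to$ follows from that of $\Rightarrow$. Theorems~\ref{thm:quot} and~\ref{thm:dyn} transfer both results to terms.\qed

\paragraph{Proof of Proposition~\ref{prop:lsc} (The LSC as a fragment).}
The net of $\tr Mx$ has one cut for each substitution and one for each application. The cut of a substitution $\es uP$ gives one $\ex$-redex for each occurrence of $u$, or one $\gc$-redex if there is none. The conclusion of a translated term is produced by a $\parr$-link if the term has the form $S\pl{\lambda u.M'}$, and by an axiom otherwise. So the cut of an application is an $\mul$-redex if the application is one, and an axiom redex otherwise.

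In the latter case the other conclusion of the axiom is a premise of a $\der$-link or of a tensor. Contracting that redex therefore leaves all other cuts and their producers in place. Thus the redexes of $N_M$ are the non-axiom redexes just listed, which gives the bijection.

Let $M\to M'$, and contract the corresponding redex in the net of $\tr Mx$. For $\gc$ the result is the net of $\tr{M'}x$. For $\mul$, one new cut joins the argument to the $\wn$-link of the abstraction, as in the translation of a substitution. The other joins the body to the axiom of the application, and one axiom step gives the net of $\tr{M'}x$. For $\ex$, the new cut joins the copy to the axiom of the replaced occurrence, and again one axiom step gives that net. We conclude by $(\ddagger)$.\qed

\subsection{Proof Nets Without Mix}

\paragraph{Proof of Theorem~\ref{thm:jumps} (Isomorphism without mix).}
We first prove two claims. In Claim~A a prefix is allowed to have more than one jump.

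\emph{Claim A: a net with jumps is strongly correct if and only if it has a mix-free arrangement.} Both conditions imply that the net is non-empty and, by Theorem~\ref{thm:seq} and Remark~\ref{rem:generic}, that it is correct and has an arrangement. Every prefix has an incoming edge, so all immediate subterms of prefixes and forks contain links. Hence the unit law removes all occurrences of $\nil$ from any arrangement.

In an arrangement without $\nil$, the number of components of any switching graph is one plus the number of surface occurrences of $\mix$. This follows by induction: a leaf has one component, a prefix attaches itself to one component of its body, a fork merges one component from each side, and $\mix$ takes a disjoint union. The same holds in each interior, and the claim follows.

\emph{Claim B: two mix-free arrangements of the same net with jumps are related by $\equiv_0$.} By the count above, the graph of every subterm is connected. We follow the proofs of Lemma~\ref{l:ext} and Theorem~\ref{thm:quot}. In the base case of Lemma~\ref{l:ext}.2, connectedness forces $r$ to have colour $1$ and $s$ to have colour $2$, so there is nothing to do. In the inductive case each frame has one colour, since its side term is connected and joined to its link. In Theorem~\ref{thm:quot}, a mix-free term whose only surface link is a leaf is that leaf. So only swaps between mix-free terms are used. A swap that is allowed with jumps is also allowed without them.

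\emph{Sequentialisation.} The first sentence is Claim~A. The body of each prefix of a mix-free term $t$ has a surface leaf, and $t$ arranges exactly the nets with jumps obtained by choosing such leaves. All of them are strongly correct. Any two are related by changing the choices one at a time.

\emph{Quotient.} Let $t$ and $s$ differ by a swap of $F$ and $G$ around $r$. The links of $F$ and $G$ have $r$ in their scope in both terms, and every other prefix has the same links in its scope in both. Let the links of $F$ and $G$ jump from a surface leaf of $r$, if they need a jump, and choose all other jumps to suit $t$. Then $t$ and $s$ arrange a common net with jumps, so $[t]=[s]$.

Conversely, let $J_1$ and $J_2$ differ by one rewiring at $\pi$. Give $\pi$ both jumps. A switching keeps only one edge into $\pi$, so every switching graph of the resulting net is one of $J_1$ or of $J_2$. By Claim~A this net has a mix-free arrangement, which arranges both $J_1$ and $J_2$. By Claim~B, all mix-free arrangements of $J_1$ and of $J_2$ are therefore related by $\equiv_0$. Induction on the number of rewirings concludes.

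\emph{Dynamics.} Given Theorem~\ref{thm:dyn}, only the jumps of $J'$ need checking. Inherited jumps satisfy the scope condition by $(\dagger)$, and copied ones as in the original.

Let $\rho$ be the producer of $x'$. A leaf with a directed path to $\rho$ exists, because every other link has an incoming edge and there are no directed cycles. Any such leaf lies in the subterm of $t$ rooted at $\rho$. It survives the step, and in $t'$ it lies in the hole of $L$. A surviving prefix that jumped from the deleted leaf was an ancestor of that leaf, in $L$ or outside the redex. So it has the new leaf in its scope, and $t'$ arranges $J'$.

Finally, two nets that differ by a rewiring have a common mix-free arrangement. For the same redex, its reduct arranges the reducts of both, which are therefore related by $\approx$. So steps are well defined on classes, and strong bisimulation follows from the quotient.\qed

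\paragraph{Proof of Theorem~\ref{thm:nobound} (No bounded axiomatisation).}
Take $n\ge2$ with $2n>k$, and let $A=\one\parr\dots\parr\one$ with $n$ units. Let $N$ be the net consisting of the syntax trees of the three formulas of $\vdash A\otimes A,\,A^\perp,\,A^\perp$. Call $\varphi$ the main tensor of $A\otimes A$, call $T_1,T_2$ its two subtrees, and call $Q_1,Q_2$ the trees of the two copies of $A^\perp$. The only leaves of $N$ are the $\one$-links of $T_1$ and $T_2$. Conclusions are named and premises are ordered, so no renaming permutes the links, and $\delta$ is unambiguous.

Let $t$ be a mix-free arrangement of $N$. Its root has no outgoing edge, so it is $\varphi$ or the root tensor of some $Q_j$. In the second case the connected set $T_1\cup T_2\cup\{\varphi\}$ lies in one immediate subterm. The other then has no leaf, which is impossible for a mix-free term. So $t=\varphi(r_1,r_2)$, where $r_i$ contains $T_i$, and each $Q_j$, being connected, lies entirely on one side.

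Consider the parent of a $\one$-link. It is not a $\parr$-link, whose body needs two conclusions. It is not a tensor, because the conclusion of the $\one$-link is a premise of a $\parr$-link. So it is a $\bot$-link. Hence each $r_i$ contains exactly one $Q_j$, and the parents of all $\one$-links of $T_i$ belong to that $Q_j$.

Call $t$ \emph{straight} if $r_1$ contains $Q_1$, and \emph{crossed} otherwise. Both kinds exist, since the expanded identity is a mix-free proof of $\vdash A,A^\perp$. All $2n$ leaves have different parents in a straight and in a crossed arrangement. Any sequence from one kind to the other therefore contains a step with $\delta\ge2n>k$.

To avoid units, replace each $\one$-link with a closed box of type $\oc(X^\perp\parr X)$, and each $\bot$-link with a $\wn$-link whose variable is unused. The argument is unchanged.\qed

\subsection{Quantifiers}

\paragraph{Proof of Theorem~\ref{thm:so} (Second order).}
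The static results follow from Remark~\ref{rem:generic}. In Theorem~\ref{thm:dyn}, the bijection of redexes and $(\dagger)$ hold for $\mathtt q$ as they do for $\mul$. The eigenvariable $X$ occurs only in its $\forall$-link and in $r$. So the substitutions on the term and on the net agree, and the types of conclusions and free variables of the redex are unchanged. It remains to check that type variables are used within their scopes.
\begin{itemize}
\item \emph{Rule $\ax$.} The renamed wire keeps its type, so no link acquires a type variable.
\item \emph{Rules $\mul$ and $\mathtt q$.} The new cuts, and the links affected by the substitution, acquire only type variables used by the deleted $\otimes$-link or $\exists$-link. Their binders are in $L$ or outside the redex, and all these links now lie in the hole of $L$.
\item \emph{Rule $\ex$.} The copy and the new cut need only type variables used by the box or bound within the copy. The binders of the former are again in $L$ or outside the redex.
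\item \emph{Rules $\one$ and $\gc$.} No use is created.
\end{itemize}
The new prefixes have a premise, hence an incoming edge, and rule $\mathtt q$ deletes no leaf. So the proof of Theorem~\ref{thm:jumps} applies unchanged.\qed

\end{document}
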